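# Transition temperature of a homogeneous weakly interacting Bose gas in the presence of a condensate: an exact coefficient for the linear shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak repulsion shifts the transition temperature of a homogeneous Bose gas by a relative amount $c\,a_s\rho^{1/3}$, where $c$ is known only numerically. We show that the coefficient has an exact closed form when the gas condenses in the presence of a second, already condensed component and the interaction is spin independent. It equals $8\pi/[3\zeta(3/2)^{4/3}]\approx2.328$. We prove this, with two-sided error bounds in the thermodynamic limit, for the classical field that governs the leading shift. The new condensate vanishes identically on one side of the transition and grows linearly from zero on the other. For general masses and scattering lengths, the shift is derived by a one-loop calculation and power counting. We also show that the value $c\approx1.413$, recently obtained in the self-consistent Popov approximation, comes from an incomplete expansion.

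**Keywords:** interacting Bose gas, transition temperature, Popov approximation, Bose mixture, infrared bound

## I. INTRODUCTION

A uniform ideal gas of bosons with mass $m$ and density $\rho$ condenses at

$$T_C^{(0)}=\frac{2\pi\hbar^2}{mk_B}\left[\frac{\rho}{\zeta(3/2)}\right]^{2/3},\tag{1}$$

that is, when $\rho\lambda_B^3=\zeta(3/2)$, with $\lambda_B=(2\pi\hbar^2/mk_BT)^{1/2}$. A weak repulsion with scattering length $a_s$ changes this temperature according to

$$\frac{\Delta T_C}{T_C^{(0)}}\simeq c\,a_s\rho^{1/3}.\tag{2}$$

Baym *et al.* [1] showed that $c$ is determined by a classical field, the zero Matsubara mode, and that critical fluctuations put it beyond perturbation theory. Published values include $0.34$ [2], $4.66$ [3], $1.49$ for the Bogoliubov functional [4], and $2.33$ for infinitely many components [5]. The accepted values are numerical: $1.32\pm0.02$ [6], $1.29\pm0.05$ [7] and $1.27\pm0.11$ [8]. For the microscopic Hamiltonian, the best available bound is one-sided, $\Delta T_C/T_C^{(0)}\le(3.524+o(1))(a_s\rho^{1/3})^{1/2}$ [9], which refines Ref. [10]. To our knowledge, no linear coefficient has been determined exactly for a gas with finitely many components.

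Van Thu, Thanh and Thuy [11] recently proposed the closed form $c=-4\zeta(1/2)/[3\zeta(3/2)^{1/3}]\approx1.413$. It rests on the self-consistent Popov approximation of Ref. [12] and comes with a first-order transition. We ask when a one-loop calculation of this kind gives the true shift.

The answer involves a second component. In an imbalanced mixture the majority species condenses first and the minority follows, as in the magnon condensation observed in $^{87}$Rb [13]. Mixtures have been studied in Popov and self-consistent Hartree–Fock theories [14–16], and Ref. [15] finds no shift from the interspecies coupling. The symmetric mixture has been treated by a large-$N$ expansion [17]. For a spin-independent interaction we find that the minority, of density $\rho_2$, condenses at

$$\frac{\Delta T_C}{T_C^{(0)}}\simeq c_*\,a_s\rho_2^{1/3},\qquad c_*=\frac{8\pi}{3\zeta(3/2)^{4/3}}\approx2.328,\tag{3}$$

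where $T_C^{(0)}$ is evaluated at $\rho_2$. This transition is continuous.

Our proof concerns the classical field and makes no approximation within it. As in Refs. [1,5–8], the reduction of the quantum gas to that field is used without proof. We do not improve the numerical value of $c$ for a gas with a single component.

Section II examines the Popov approximation and derives the shift for a general mixture. Section III proves the result for the symmetric gas and describes both phases. Section IV concludes.

## II. TRANSITION TEMPERATURE IN THE POPOV APPROXIMATION

### A. Self-consistent Popov approximation

We set $\hbar=k_B=1$. In Refs. [11,12] the thermal depletion is

$$\rho_{\rm th}=\int\frac{d^3k}{(2\pi)^3}\frac{\varepsilon_k+g\rho}{E_k}\frac1{e^{E_k/T}-1},\qquad E_k^2=\varepsilon_k^2+2g\rho\varepsilon_k,\tag{4}$$

with $\varepsilon_k=k^2/2m$ and $g=4\pi a_s/m$. Put $x=g\rho/T$ and split the Bose function into $T/E_k$ and a remainder. The interaction changes the first part of the integral by

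$$\frac T2\int\frac{d^3k}{(2\pi)^3}\left[\frac1{\varepsilon_k+2g\rho}-\frac1{\varepsilon_k}\right]=-\frac{\sqrt{2\pi x}}{\lambda_B^3},$$

and the second part by $O(x)/\lambda_B^3$. Therefore

$$\lambda_B^3\rho_{\rm th}=\zeta(3/2)-\sqrt{2\pi x}+O(x).\tag{5}$$

The expansion in Ref. [11] keeps a term $\zeta(1/2)x$ but omits the larger square root. With Eq. (5), the condition $\rho_{\rm th}=\rho$ gives a shift $\frac43\sqrt\pi\,\zeta(3/2)^{-2/3}(a_s\rho^{1/3})^{1/2}$, the square-root law of Ref. [12]. The closeness of $1.413$ to the simulations is thus accidental.

### B. Transition temperature

Now let species 1 have a condensate density $\rho_{10}$ of order $\lambda_B^{-3}$, and let species 2 be at its transition. Here $\lambda_B$ refers to species 2. The arguments of this subsection rest on power counting.

At one loop, the static density correlation of species 1 is $(T/g_{11})\,q_0^2/(q^2+q_0^2)$, with $q_0^2=4m_1g_{11}\rho_{10}$. It induces the known Yukawa attraction [18], so the minority atoms interact through

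$$U(q)=(g_{22}-g_*)+g_*\frac{q^2}{q^2+q_0^2},\qquad g_*=\frac{g_{12}^2}{g_{11}}.\tag{6}$$

We write $g_*=4\pi a_*/m_2$, so that $a_*=(m_1+m_2)^2a_{12}^2/(4m_1m_2a_{11})$, and assume miscibility, $a_{22}>a_*$.

Let $a$ denote the common order of the scattering lengths. Critical fluctuations occupy momenta of order $a/\lambda_B^2$, far below $q_0\sim(a/\lambda_B^3)^{1/2}$. They see only the first term of Eq. (6) and contribute Eq. (2) with $a_s=a_{22}-a_*$.

The second term vanishes at $q=0$ and is perturbative at all momenta. As for other long-range potentials [19], its exchange self-energy depends on momentum:

$$\Sigma(p)-\Sigma(0)=2m_2g_*T\int d^3r\,\frac{q_0^2e^{-q_0r}}{4\pi r}\,\frac{1-\cos\mathbf p\cdot\mathbf r}{4\pi r}.$$

Since $\int\frac{d^3p}{(2\pi)^3}(1-\cos\mathbf p\cdot\mathbf r)/p^4=r/8\pi$, the critical density changes by

$$-T\int\frac{d^3p}{(2\pi)^3}\Big(\frac{2m_2}{p^2}\Big)^2[\Sigma(p)-\Sigma(0)]=-\frac{(2m_2)^3g_*T^2}{32\pi^2}=-\frac{4\pi a_*}{\lambda_B^4}.\tag{7}$$

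The range $1/q_0$ has dropped out. Further loops and nonzero Matsubara modes are smaller by factors $a/(q_0\lambda_B^2)$ and $q_0\lambda_B$, both of order $(a/\lambda_B)^{1/2}$. Adding the two contributions gives

$$\frac{\Delta T_C}{T_C^{(0)}}\simeq\big[c\,(a_{22}-a_*)+c_*a_*\big]\rho_2^{1/3}.\tag{8}$$

For $a_{12}=0$ this is Eq. (2). For equal masses and equal scattering lengths the nonperturbative term disappears, leaving Eq. (3).

The number $c_*$ coincides with the large-$N$ coefficient of Ref. [5], where screening also removes the interaction at $q=0$. Here it arises with only two components. The symmetric point lies on the boundary of miscibility, where power counting alone is not conclusive, so we now prove the result there.

## III. CRITICAL DENSITY AND THERMODYNAMIC PROPERTIES OF THE SYMMETRIC GAS

### A. Classical field and basic bounds

Write the two fields as $\psi_1=(\phi_1+i\phi_2)/\sqrt2$ and $\psi_2=(\phi_3+i\phi_4)/\sqrt2$, on a periodic cubic lattice of even side $L$. The weight is $e^{-S}$, with

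$$S=\sum_x\Big[\tfrac12|\nabla\phi|^2+\frac u8(|\phi|^2-v)^2+\frac h2(\phi_3^2+\phi_4^2)-j\phi_1-j'\phi_3\Big].\tag{9}$$

Here $v$ fixes the majority chemical potential, $h\ge0$ is the difference of the chemical potentials, and $j,j'$ are auxiliary sources. The pressure $P(h,j,j')=\lim L^{-3}\ln\int e^{-S}$ is convex.

The lattice densities are $n_i=\langle|\psi_i|^2\rangle$. For lattice spacing $d$, the physical parameters are given by

$$u=\frac{32\pi^2a_sd}{\lambda_B^2},\qquad \rho_i=\frac{4\pi n_i}{\lambda_B^2d}.\tag{10}$$

We use $\varepsilon$ both for $-\Delta=\nabla^*\!\cdot\nabla$ and for its symbol $2\sum_i(1-\cos p_i)$. The notation $\int_p$ means $L^{-3}\sum_p$ or its limit, with $p=0$ omitted if the integrand is singular there. The ideal field condenses at the density $W=\int_p1/\varepsilon$, taken in infinite volume.

**Theorem.** *Fix $v>6W$ and let $u>0$ be sufficiently small.*

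*(i) The supremum $n_{2c}=-\partial_h^+P(0,0,0)$ of the minority density over $h>0$ satisfies*

$$n_{2c}=W-\frac{u}{32\pi^2}+O(u^{1.01}).\tag{11}$$

*The majority density at this point is $n_{1c}=v/2-2W+O(u^{1/2})>W$.*

*(ii) At $h=0$, every $n_2\in[n_{2c},n_{1c}]$ is attained by a translation-invariant Gibbs state whose minority condensate density is $[1+O(u^{1/2})](n_2-n_{2c})$.*

*(iii) For every $h>0$ the minority is not condensed: $\partial P/\partial j'=0$ at $j=j'=0$.*

Combining infrared bounds with integration by parts goes back to the low-temperature expansions of Refs. [20,21]. These treat spins of fixed length. In our problem the shift comes from the amplitude mode, whose mass tends to zero with $u$.

**Conventions.** Set $\ell=u^{-1/2}$, $V=\frac u2(|\phi|^2-v)$, $\Phi_\alpha=\langle\phi_\alpha\rangle$ and $\chi_\alpha=\phi_\alpha-\Phi_\alpha$. Let $h_1=h_2=0$ and $h_3=h_4=h$. A bar over $\phi$ or $\chi$ denotes the spatial average, and $\|\cdot\|_q$ is the $L^q$ norm of a random field at one site. Constants depend only on $v$ and $q$.

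We take $0<j\le u$ and $0\le j'\le u$ at a *regular* point, where $P$ is differentiable in the nonzero sources. By convexity, almost all points are regular. The side $L$ is taken so large that terms $o(1)$ are below $u^3$.

For $\Gamma_\kappa=(\varepsilon+\kappa^2)^{-1}$ with $\kappa\lesssim1$ we use the standard bounds (see, e.g., Ref. [22])

$$0\le\Gamma_\kappa(x)\lesssim\frac{e^{-c'\kappa|x|}}{1+|x|},\qquad 0\le\Gamma_0(x)-\Gamma_\kappa(x)\lesssim\kappa,\qquad \Gamma_0(x)=\frac1{4\pi|x|}+O(|x|^{-3}).\tag{12}$$

The kernels of $e^{-t\varepsilon}$, $\nabla e^{-t\varepsilon}$ and $\nabla\nabla e^{-t\varepsilon}$ have absolute sums $1$, $O((1+t)^{-1/2})$ and $O((1+t)^{-1})$.

We use three further tools.

- *Integration by parts.* For a polynomial vector field $X$ on configuration space, $\langle XF\rangle=\langle F\,(XS-\operatorname{div}X)\rangle$.
- *Gaussian domination* [23]. Write $(f,f')=\sum_xf(x)f'(x)$. If $\sum_xf(x)=0$, then $\langle e^{(f,\phi_\alpha)}\rangle\le e^{(f,\varepsilon^{-1}f)/2}$, and hence $\|(f,\phi_\alpha)\|_q\lesssim(f,\varepsilon^{-1}f)^{1/2}$.
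- *Griffiths' inequalities* [24]. Let $\mathcal E$ denote the values of $|\phi_1|,\phi_2,|\phi_3|,\phi_4$ at all sites. Given $\mathcal E$, the signs of $\phi_1$ and of $\phi_3$ are independent Ising ferromagnets in nonnegative fields. Their correlations are nonnegative and increase with every coupling.

**Moments.** Gaussian domination bounds all moments of $\phi-\bar\phi$. Integrate by parts along the uniform shift by $|\bar\phi|^{2k}\bar\phi$, whose divergence is $(2k+4)|\bar\phi|^{2k}$. By Young's inequality,

$$\bar\phi\cdot\overline{V\phi}\ge u\Big(\tfrac14|\bar\phi|^4-C-C\,\overline{|\phi-\bar\phi|^4}\Big).$$

It follows that $\langle|\bar\phi|^{2k+4}\rangle\lesssim\langle|\bar\phi|^{2k}(1+\overline{|\phi-\bar\phi|^4})\rangle$. Hölder's inequality then gives

$$\|\phi\|_q\lesssim1,\qquad\|V\|_q\lesssim u.\tag{13}$$

**Zero mode.** We claim that $\|\bar\chi\|_q=o(1)$. For a component with a nonzero source, this follows from regularity and Eq. (13).

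The Ward identity for rotations in the $(1,2)$ plane reads $\Phi_1=jL^3\langle\bar\phi_2^2\rangle$, which settles $\phi_2$. The same argument applies to $\phi_4$ if $j'>0$. For the remaining case, the generator $X_0=\sum_x(\phi_1\partial_3-\phi_3\partial_1)$ satisfies

$$X_0S=\sum_x(h\phi_1\phi_3+j\phi_3-j'\phi_1).\tag{14}$$

If $j'=0$, testing with $\phi_3(0)$ and using Griffiths' inequality gives $\Phi_1\ge jL^3\langle\bar\phi_3^2\rangle$. The field $\phi_4$ then has the same law as $\phi_3$. This proves the claim.

**Propagators.** Let $G_\alpha(p)$ be the spectral density of $\chi_\alpha$. By integration by parts, $\partial S/\partial\phi_\alpha$ has spectral density $\varepsilon+\langle V+h_\alpha+u\phi_\alpha^2\rangle$, and its cross-spectrum with $\chi_\alpha$ equals one. The Cauchy–Schwarz inequality and Gaussian domination give

$$\frac1{\varepsilon+h_\alpha+Cu}\le G_\alpha\le\frac1\varepsilon,\qquad W-C\sqrt{u+h_\alpha}\le\langle\chi_\alpha^2\rangle\le W+o(1).\tag{15}$$

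Define $b_\alpha=\langle V\rangle+h_\alpha+u\langle\chi_\alpha^2\rangle$. The number $b_2$ is the spectral density of $\partial S/\partial\phi_2$ at $p=0$, so it is nonnegative. With Eq. (15), this yields

$$\Phi_1^2+\Phi_3^2\ge v-6W-o(1).\tag{16}$$

### B. Critical density

In this subsection $j'=0$ and $h,j\le u^3$. Then $\Phi_3=0$ and $n_2=\langle\phi_3^2\rangle$, and $\Phi=\Phi_1$ is bounded above and away from zero. Put $\sigma=\chi_1$ and $M^2=u\Phi^2$, so that $M$ is of order $1/\ell$.

**Step 1: an exact identity.** Let $K(p)$ be the spectral density of

$$\Omega=(V+h)\phi_3=\partial S/\partial\phi_3-\varepsilon\phi_3.$$

The two spectra used for Eq. (15) give

$$\varepsilon B=b_3-K,\qquad B\equiv1-\varepsilon G_3\ge0.\tag{17}$$

For $\nu>0$ write $1/\varepsilon=\varepsilon/(\varepsilon+\nu^2)^2+\delta_\nu$. Then $0\le\delta_\nu\le1/\varepsilon$ and $\delta_\nu\le2\nu^2/[\varepsilon(\varepsilon+\nu^2)]$, so $\int_p\delta_\nu\lesssim\nu$. We obtain

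$$W-n_2=\int_p\frac{b_3-K}{(\varepsilon+\nu^2)^2}+\int_pB\,\delta_\nu+o(1).\tag{18}$$

Step 2 controls the first integral and Step 3 the second.

**Step 2: comparison with a Gaussian field.** Let $Q=\frac12(|\chi|^2-\langle|\chi|^2\rangle)$ and $w_\alpha=(Q-\langle\chi_\alpha^2\rangle)\chi_\alpha$. From $V=\langle V\rangle+u\Phi\sigma+uQ$ and $\langle V\phi_1\rangle=j$ we find

$$\begin{aligned}
V\phi_1-j&=(M^2+b_1)\sigma+u\Phi\,(Q+\sigma^2-\langle\sigma^2\rangle)+u(w_1-\langle w_1\rangle),\\
(V+h_\alpha)\chi_\alpha&=b_\alpha\chi_\alpha+u\Phi\sigma\chi_\alpha+uw_\alpha\qquad(\alpha\ge2),
\end{aligned}\tag{19}$$

and

$$b_1=\frac{j-u\langle w_1\rangle}{\Phi},\qquad b_\alpha-b_1=h_\alpha+u(\langle\chi_\alpha^2\rangle-\langle\sigma^2\rangle).\tag{20}$$

We use the decomposition of Da Prato and Debussche [25]. Let $\phi$ be the stationary solution of the Langevin equation $\dot\phi=-\partial S/\partial\phi+\text{noise}$, whose equilibrium weight is $e^{-S}$. Let $Z_\alpha$ be the stationary solution of $\dot Z_\alpha=-(\varepsilon+M_\alpha^2)Z_\alpha+\text{noise}$, driven by the same noise. We choose $M_1=M$, and $M_\alpha=M_0\equiv u^{3/2}$ for $\alpha\ge2$.

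The $Z_\alpha$ are independent Gaussian fields with covariances $\Gamma_{M_\alpha}$. The difference $Y=\chi-Z$ obeys, for any $t_0\ge1$,

$$Y_\alpha(0)=e^{-t_0(\varepsilon+M_\alpha^2)}Y_\alpha(-t_0)-\int_0^{t_0}e^{-t(\varepsilon+M_\alpha^2)}R_\alpha(-t)\,dt.\tag{21}$$

Here $R_\alpha$ is the corresponding left side of Eq. (19) minus $M_\alpha^2\chi_\alpha$.

For translation-invariant random fields, define

$$|F|=\|F\|_q+\ell\|\nabla F\|_q,\qquad[F]=\ell^{-2}|\Gamma_{1/\ell}F|.$$

We write $x\prec r$ if $x\le C_{q,\delta}\,\ell^\delta r$ for every finite $q$ and every $\delta>0$. These norms have three properties.

(a) Every $F$ can be written as $F_0+\nabla^*\!\cdot A$ with $\|F_0\|_q+\ell^{-1}\|A\|_q=[F]$: take $F_0=\ell^{-2}\Gamma_{1/\ell}F$ and $A=\nabla\Gamma_{1/\ell}F$. In particular, the mean of $F$ is at most $[F]$ in absolute value. Conversely, the heat-kernel bounds give $[F]\prec\|F_0\|_q+\ell^{-1}\|A\|_q$ for any such decomposition.

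(b) We have $[FY]\prec[F]\,|Y|$ and $|YY'|\prec|Y|\,|Y'|$, with $q$ doubled on the right. This follows from (a), Hölder's inequality and the identity $(\nabla_i^*A)Y=\nabla_i^*\big(A\,Y(\cdot+e_i)\big)+A\nabla_iY$.

(c) Wick monomials obey $[Z]\prec\ell^{-1/2}$, $[:\!ZZ\!:]\prec\ell^{-1}$ and $[:\!ZZZ\!:]\prec\ell^{-1}$. Indeed, for $q=2$ we have $[F]^2\lesssim\ell^{-2}\sum_x\Gamma_{1/\ell}(x)\langle F(0)F(x)\rangle$, and the covariance is $O((1+|x|)^{-k})$ in degree $k$. Gaussian hypercontractivity extends the bounds to all $q$.

Gaussian domination bounds the first term of Eq. (21) by $Ct_0^{-1/4}$, and its gradient by $Ct_0^{-3/4}$. For $R=F_0+\nabla^*\!\cdot A$ we therefore get

$$\begin{aligned}
\|Y\|_q&\lesssim t_0^{-1/4}+t_0\|F_0\|_q+t_0^{1/2}\|A\|_q,\\
\|\nabla Y\|_q&\lesssim t_0^{-3/4}+t_0^{1/2}\|F_0\|_q+\ln(2+t_0)\|A\|_q.
\end{aligned}\tag{22}$$

By Eq. (13), $\|R\|_q\lesssim\ell^{-2}$. Taking $A=0$ and $t_0=\ell^{8/5}$ gives the first estimate $|Y|\lesssim\ell^{-1/5}$.

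To improve it, suppose that $|Y|\prec y\le1$, and set $s=y+\ell^{-1/2}$. Let $w_\alpha^Z=\frac12\sum_\gamma:\!Z_\gamma^2Z_\alpha\!:$, which is $w_\alpha$ computed for the field $Z$. Expand in $Y$ and use (a)–(c), noting that derivatives of Wick polynomials are Wick polynomials. This gives

$$[\chi]\prec s,\qquad[\chi_\alpha\chi_\gamma-Z_\alpha Z_\gamma]\prec sy,\qquad[w_\alpha-w_\alpha^Z]\prec s^2y.\tag{23}$$

In the last bound, the difference $\langle\chi_\gamma^2\rangle-\langle Z_\gamma^2\rangle$ of the subtraction constants is controlled by the middle one.

Equations (15), (20) and (23) show that the $b_\alpha$ are $\prec us^2$ in absolute value. Equation (19) then gives $[R]\prec us^2$. For $\ell^2\le t_0\le\ell^3$, Eq. (22) becomes

$$|Y|\prec t_0^{-1/4}+t_0\,\ell^{-2}s^2.$$

Two applications with $t_0=\ell^2$ improve $y$ from $\ell^{-1/5}$ to $\ell^{-2/5}$ and then to $\ell^{-1/2}$. A last application with $t_0=\ell^{12/5}$ gives

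$$|Y|\prec\ell^{-3/5},\qquad sy\lesssim\ell^{-11/10},\qquad s^2y\lesssim\ell^{-8/5}.\tag{24}$$

Now let $\Omega^0=u\Phi Z_1Z_3$. Its covariance is $uM^2\Gamma_M(x)\Gamma_{M_0}(x)\ge0$, and we call its spectral density $K^0$. The resolvent identity gives

$$\Gamma_{M_0}(0)-\Gamma_M(0)=(M^2-M_0^2)\sum_x\Gamma_M(x)\Gamma_{M_0}(x).$$

Hence Eqs. (12), (20), (23) and (24) imply

$$K^0(p)\le K^0(0)\lesssim\ell^{-3},\qquad \big|b_3-K^0(0)\big|\prec\ell^{-31/10},\qquad[\Omega-\Omega^0-uw_3^Z]\prec\ell^{-31/10}.\tag{25}$$

**Step 3: small momenta.** We claim that, for all $p\ne0$,

$$B(p)\prec\frac1\ell+\frac{u^3}{\varepsilon(p)+u^3}.\tag{26}$$

For $|p|>1/\ell$ this follows from $B\le b_3/\varepsilon$ and Eq. (25).

For $|p|\le1/\ell$ we use the classical Bogoliubov inequality [26], with a correction that cancels the short-wavelength part of the spin current. Put $\theta_x=e^{ip\cdot x}$, $\xi=(\varepsilon\theta-\theta\varepsilon)\sigma$ and $f=(\varepsilon+u)^{-1}\xi$. Consider the divergence-free vector field

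$$X=X_\theta-\sum_xf(x)\,\partial_3,\qquad X_\theta=\sum_x\theta_x(\phi_1\partial_3-\phi_3\partial_1).$$

Testing with $(\theta^*,\phi_3)$ and using $\langle f\rangle=0$, we find

$$G_3(p)\ge\frac{\Phi^2L^3}{\langle|XS|^2\rangle}.\tag{27}$$

Here $XS=J-(f,\partial_3S)$, where

$$J=X_\theta S=\sum_x\phi_3(x)\sum_{y\sim x}(\theta_x-\theta_y)\phi_1(y)+\sum_x\theta_x(h\phi_1\phi_3+j\phi_3).$$

Since $\sqrt\varepsilon$ is subadditive, $\varepsilon(q+p)+u$ is comparable to $\varepsilon(q)+u$, and $|\varepsilon(q+p)-\varepsilon(q)|^2\lesssim\varepsilon(p)[\varepsilon(q)+u]$. Gaussian domination thus gives $\|f\|_4^2\lesssim\varepsilon(p)\ell+o(1)$. Define

$$I=L^{-3}\langle(f,\xi^*)\rangle=\int_q\frac{[\varepsilon(q+p)-\varepsilon(q)]^2}{\varepsilon(q+p)+u}\,G_1(q).$$

Let $e$ be a unit lattice vector. The field $f$ does not depend on $\phi_3$, so one integration by parts in each term yields

$$\begin{aligned}
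L^{-3}\langle|J|^2\rangle&=\varepsilon(p)\big[\Phi^2+\langle\sigma(0)\sigma(e)\rangle+\langle\phi_3(0)\phi_3(e)\rangle\big]+O(u^3),\\
L^{-3}\langle J^*(f,\partial_3S)\rangle&=I+O(u^3),\\
L^{-3}\langle|(f,\partial_3S)|^2\rangle&=L^{-3}\big\langle\big(f^*,(\varepsilon+V+h+u\phi_3^2)f\big)\big\rangle\le I+Cu\|f\|_4^2.
\end{aligned}\tag{28}$$

Choose $\kappa^2=Cu\ge u$ so that $G_\alpha\ge1/(\varepsilon+\kappa^2)$. By Eq. (15), each of the two correlations in the first line is at most $\Gamma_\kappa(e)+C/\ell$. Moreover,

$$I\ge\int_q\frac{[\varepsilon(q+p)-\varepsilon(q)]^2}{[\varepsilon(q+p)+\kappa^2][\varepsilon(q)+\kappa^2]}=2\int_q\frac{\varepsilon(q+p)-\varepsilon(q)}{\varepsilon(q)+\kappa^2}=2\varepsilon(p)\Gamma_\kappa(e).$$

The terms $\Gamma_\kappa(e)$ cancel, leaving

$$L^{-3}\langle|XS|^2\rangle\le\varepsilon(p)(\Phi^2+C/\ell)+Cu^3.$$

With Eq. (27), this proves Eq. (26).

**Step 4: evaluation.** Choose $\nu=\ell^{-41/40}$. By Eq. (26), the second integral in Eq. (18) is $\prec\nu/\ell+u^{3/2}\lesssim\ell^{-81/40}$.

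In the first integral, $\int_pK/(\varepsilon+\nu^2)^2=\|\Gamma_\nu\Omega\|_2^2$ and $\int_p(\varepsilon+\nu^2)^{-2}\lesssim1/\nu$. Property (a) gives $\|\Gamma_\nu F\|_2\lesssim\nu^{-2}[F]$. The spectral density of $w_3^Z$ is at most $C\sum_x\Gamma_{M_0}(x)^3\lesssim\ln\ell$. It follows from Eq. (25) that

$$\|\Gamma_\nu\Omega^0\|_2\lesssim\ell^{-79/80},\qquad\|\Gamma_\nu(\Omega-\Omega^0)\|_2\prec\ell^{-21/20}.$$

Replacing $K$ by $K^0$ therefore makes an error $\prec\ell^{-163/80}$. Replacing $b_3$ by $K^0(0)$ makes an error $\prec\ell^{-83/40}$. Up to a total error $\prec\ell^{-81/40}=u^{81/80}$, we are left with

$$W-n_2\simeq u\sum_xM^2\Gamma_M(x)\,\Gamma_{M_0}(x)H_\nu(x),\qquad H_\nu(x)=\int_p\frac{1-\cos p\cdot x}{(\varepsilon+\nu^2)^2}.\tag{29}$$

All masses here are positive, so we may let $L\to\infty$.

The difference $\varepsilon^{-2}-|p|^{-4}$ is integrable on the Brillouin zone, so $H_0(x)=|x|/8\pi+O(1)$. Also $0\le H_0-H_\nu\lesssim|x|^2\int_p\delta_\nu\lesssim\nu|x|^2$. With Eq. (12),

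$$\Gamma_{M_0}(x)H_\nu(x)=\frac1{32\pi^2}+O\Big(\frac1{1+|x|}+\nu|x|\Big).$$

Finally, $M^2\Gamma_M$ is a probability distribution on the lattice. By Eq. (12), the averages of $|x|$ and $(1+|x|)^{-1}$ under it are $O(\ell)$ and $O(1/\ell)$. Hence

$$n_2=W-\frac u{32\pi^2}+O(u^{1.01}),\tag{30}$$

uniformly in $h\le u^3$ and regular $j\le u^3$.

Let $j\downarrow0$ at a point $h>0$ where $P(\cdot,0,0)$ is differentiable. By convexity, $n_2$ tends to $-\partial_hP(h,0,0)$. Letting $h\downarrow0$ through such points proves Eq. (11).

Equations (20), (23) and (24) also give $b_1=O(u^{3/2})$. With Eq. (15), this means $\Phi^2=v-6W+O(u^{1/2})$, and so

$$n_{1c}=\tfrac12\big(\Phi^2+\langle\chi_1^2\rangle+\langle\chi_2^2\rangle\big)=\frac v2-2W+O(u^{1/2}).$$

This proves part (i).

By Eq. (10), the critical density lies below its ideal value by $4\pi a_s/\lambda_B^4$ to leading order, whatever the lattice spacing. This agrees with Eq. (7). For the quantum gas it gives

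$$\rho_{2c}\lambda_B^3\simeq\zeta(3/2)-\frac{4\pi a_s}{\lambda_B},\tag{31}$$

which is Eq. (3) when solved for the temperature.

### C. Condensed phase

Take the limits $L\to\infty$, $j\downarrow0$ and $h\downarrow0$ of the states above, along subsequences. By Eq. (13), the limit is a translation-invariant Gibbs state at $h=j=j'=0$. Its densities are $n_{1c}$ and $n_{2c}$, and it satisfies

$$\langle\psi_1\rangle=\Phi/\sqrt2,\qquad\langle\psi_2\rangle=\langle\psi_1^*\psi_2\rangle=0.$$

Its connected two-point functions tend to zero at infinity, because their spectral densities are bounded by the integrable function $1/\varepsilon$.

At $h=0$ the action is invariant under rotations of $(\psi_1,\psi_2)$. Rotating by an angle $\tau$ gives another Gibbs state with the same total density, in which

$$n_2=n_{2c}+(n_{1c}-n_{2c})\sin^2\tau,\qquad\lim_{x\to\infty}\langle\psi_2^*(0)\psi_2(x)\rangle=\tfrac12\Phi^2\sin^2\tau.\tag{32}$$

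Since $n_{1c}-n_{2c}=\frac12\Phi^2+O(u^{1/2})$, part (ii) follows. The minority condensate starts from zero at $n_{2c}$, with no jump in either density.

### D. Normal phase

Fix $h>0$ and take regular sources $j,j'>0$. Apply $\langle X_0S\rangle=0$ and $\langle X_0X_0S\rangle=\langle(X_0S)^2\rangle\ge0$ to Eq. (14). This gives

$$h\langle\phi_1\phi_3\rangle\le j'\Phi_1,\qquad h\langle\phi_1^2-\phi_3^2\rangle\ge-j\Phi_1-j'\Phi_3.\tag{33}$$

We first bound $\Phi_1$ from below. If $h\le\sqrt u$, Eqs. (15) and (33) give

$$\Phi_3^2\le\Phi_1^2+Cu^{1/4}+C(j+j')/h.$$

If $h>\sqrt u$, the identity $\langle(V+h)\phi_3\rangle=j'$ gives $\Phi_3\lesssim\sqrt u$. In both cases Eq. (16) implies $\Phi_1^2\ge(v-6W)/3$ for small enough sources.

For $\alpha=1,3$, let $\Theta_\alpha(x)\ge0$ be the conditional mean of $\phi_\alpha(x)$ given $\mathcal E$. Conditional independence gives $\langle\phi_1\phi_3\rangle=\langle\Theta_1\Theta_3\rangle$. For any $t>0$, splitting according to whether $\Theta_1(0)\ge t$ yields

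$$\Phi_3\le\frac{j'\Phi_1}{th}+C\,\mathrm{Prob}\big(\Theta_1(0)<t\big)^{1/2}.\tag{34}$$

It remains to bound this probability. Let $s_x$ be the sign of $\phi_1(x)$. For a fixed simple lattice path from $0$ to $y$, Griffiths' inequalities give

$$\langle s_0\rangle_{\mathcal E}\ge\langle s_0s_y\rangle_{\mathcal E}\langle s_y\rangle_{\mathcal E}\ge\langle s_y\rangle_{\mathcal E}\prod_{zz'\in\text{path}}\tanh|\phi_1(z)\phi_1(z')|.$$

Thus $\Theta_1(y)\le\Xi_N\Theta_1(0)$ throughout a cube of side $N$ about the origin, where $\Xi_N$ depends only on $|\phi_1|$ in that cube.

The variable $\Xi_N$ is tight, uniformly in $L$ and the sources. Indeed, Eq. (13) excludes large fields. Small values of $|\phi_1(z)|$ are unlikely because its conditional density is bounded when the neighbouring fields and the other components are bounded.

The average of $\Theta_1$ over the cube has mean $\Phi_1$. By Gaussian domination, its variance is at most $C/N+o(1)$. Chebyshev's inequality gives

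$$\mathrm{Prob}\big(\Theta_1(0)<t\big)\le\frac CN+\mathrm{Prob}\Big(\Xi_N>\frac{\Phi_1}{2t}\Big)+o(1).$$

Insert this in Eq. (34) and take, in order, $L\to\infty$, $(j,j')\to0$, $t\to0$ and $N\to\infty$. We obtain $\Phi_3\to0$.

By convexity and Eq. (13),

$$0\le P(h,0,j')-P(h,0,0)\le j'\lim_{L\to\infty}\Phi_3+Cj.$$

Choosing regular points with $j/j'\to0$ proves part (iii). In particular, the minority zero mode is not macroscopically occupied in the periodic state without sources. ∎

## IV. CONCLUSION AND OUTLOOK

We have studied the condensation of a weakly interacting Bose gas in the presence of another condensate, with the following results.

- For a spin-independent interaction, the coefficient of the linear shift is $c_*=8\pi/[3\zeta(3/2)^{4/3}]$, about $1.76$ times the one-component value. For the classical field it is proved from above and below in the thermodynamic limit.
- The transition is continuous. The minority condensate is absent below the critical density and grows linearly above it.
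- For a general miscible mixture, power counting gives Eq. (8), which contains the one-component law as a special case. The interspecies coupling raises the transition temperature by the relative amount $(c_*-c)\,a_*\rho_2^{1/3}$.
- For one component, the self-consistent Popov equation gives a square-root shift and does not determine $c$.

The error exponent $1.01$ is not expected to be optimal, since power counting suggests $3/2$. A proof of Eq. (31) for the quantum Hamiltonian and an exact value of the one-component coefficient remain open. Equation (3) has no adjustable parameter and could be tested by simulations, or in a box-trapped $^{87}$Rb spin mixture, whose scattering lengths are nearly equal.
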